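\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[numbers]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Exp}{\mathrm{Exp}}

\begin{document}

\title{A Short Proof for Maximal Steiner Trees\\ in the Stochastic Mean-Field Model of Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential weights of mean one. Davidson and Ganesh proved that the heaviest Steiner tree on $k\ge 2$ vertices has weight asymptotic to $(2k-1)\log n/n$, and that $k$ typical and $l$ worst-case vertices give $(k+2l-1)\log n/n$. Their argument builds on theorems of Janson and of Bollob\'as et al. We give a short proof that uses neither theorem, treats all cases at once, and bounds the error by $O(\log\log n/n)$.
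\end{abstract}

\section{Introduction}\label{sec:intro}

The stochastic mean-field model of distance is the complete graph on $n$ vertices with independent exponential edge weights of mean one. Many optimisation problems have sharp asymptotics in this model. Frieze~\citep{frieze} found the limit $\zeta(3)$ for the minimum spanning tree, W\"astlund~\citep{wastlund} found the limit for the travelling salesman tour, and Bhamidi and van der Hofstad~\citep{bhamidi} found the limit law of the diameter. This note concerns Steiner trees on a fixed number of vertices.

Let $V=\{v_1,\dots,v_n\}$ be the vertex set and $T_e$ the weight of the edge $e$. For $S\subseteq V$, let $w(S)$ be the least weight of a connected subgraph containing $S$. The minimum is attained by a tree whose leaves all lie in $S$, the \emph{Steiner tree} of $S$. Following Davidson and Ganesh~\citep{davidson}, put
$$
W_{k,l}=\max\bigl\{w(S):\ \{v_1,\dots,v_k\}\subseteq S\subseteq V,\ |S|=k+l\bigr\}.
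$$
Thus $k$ of the vertices are fixed in advance, and $l$ are chosen by an adversary who sees the weights. Limits are taken as $n\to\infty$ with $k$ and $l$ fixed, and ``w.h.p.'' means with probability tending to one.

The case of two vertices is due to Janson~\citep{janson}.

\begin{theorem}[Janson]\label{thm:janson}
The ratios of $W_{2,0}$, $W_{1,1}$ and $W_{0,2}$ to $\log n/n$ converge in probability to $1$, $2$ and $3$ respectively.
\end{theorem}

Bollob\'as, Gamarnik, Riordan and Sudakov~\citep{bollobas} treated any number $k=o(n)$ of typical vertices. For fixed $k$ their result is as follows.

\begin{theorem}[Bollob\'as et al.]\label{thm:bollobas}
For $k\ge2$, $\ nW_{k,0}/\log n\stackrel{p}{\to}k-1$.
\end{theorem}

Davidson and Ganesh~\citep{davidson} then settled the remaining cases.

\begin{theorem}[Davidson and Ganesh]\label{thm:dg}\leavevmode
\begin{enumerate}[(i)]
\item For $k\ge2$, $\ nW_{0,k}/\log n\stackrel{p}{\to}2k-1$.
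\item For $k,l\ge1$, $\ nW_{k,l}/\log n\stackrel{p}{\to}k+2l-1$.
\end{enumerate}
\end{theorem}

Part (i) is stated in \citep{davidson} for all positive $k$, but $k=1$ has to be excluded, since $W_{0,1}=0$. We prove the following statement, which contains all three theorems, without using any of them.

\begin{theorem}\label{thm:main}
Let $k,l\ge0$ be integers with $k+l\ge2$. Then w.h.p.
$$
\bigl|\,nW_{k,l}-(k+2l-1)\log n\,\bigr|\le 5(k+l)\log\log n .
$$
\end{theorem}

The upper bound uses the same kind of tree as \citep{davidson}: a star of paths, obtained by growing a ball around each vertex of $S$. In \citep{davidson} the sum of the radii is estimated for each $S$, accurately enough for a union bound over $S$. This calls for independent radii, and so for a restricted two-stage growth procedure, moment generating functions, and a lemma on intersections of random sets. We grow one ordinary ball around each vertex of the graph and bound the radii one at a time, so that their dependence plays no role. The balls are then joined by sprinkling, that is, by a small independent part of the edge weights held in reserve. Sprinkling is standard, and was applied to Steiner trees in this model by Angel, Flaxman and Wilson~\citep{angel}. For two balls in a sparse random graph, Amini, Draief and Lelarge~\citep{amini} similarly separate a uniform bound on radii from a meeting lemma.

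The lower bound comes, as in \citep{janson,davidson}, from vertices all of whose edges are long. Those papers select the first such vertex in a list, and need a coupling to undo the conditioning on the earlier vertices. We show instead, by a union bound, that \emph{every} choice of such vertices works. Related moment arguments for diameters appear in \citep{ding,amini}, and the use of memorylessness at such vertices appears in \citep{janson,bhamidi}. The union bound needs a quantitative form of the lower bound of Bollob\'as et al., which for a fixed number of vertices follows from a crude first-moment count of trees.

\section{Proofs}\label{sec:proofs}

Write $r=k+l\ge2$, $L=\log n$ and $F=\{v_1,\dots,v_k\}$. We assume that $n$ is large, and implied constants depend only on $r$. Let $\Exp(\lambda)$ denote the exponential distribution of rate $\lambda$.

Throughout this section the edge weights are multiplied by $n$. Thus the $T_e$ are independent $\Exp(1/n)$ variables, $w$ refers to these weights, and the quantity to be estimated is
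$$
W:=nW_{k,l}=\max\bigl\{w(F\cup X):\ X\subseteq V\setminus F,\ |X|=l\bigr\}.
$$

\subsection{Upper Bound}

The idea is that $r$ balls of slightly more than $n^{1-1/r}$ vertices have a common neighbour. Such a ball has radius about $(1-1/r)L$ at a typical vertex, and at most about $L$ more at the worst vertex.

Realise the weights as $T_e=\min(T'_e,T''_e)$, where all the variables
$$
T'_e\sim\Exp\Bigl(\frac{1-1/L}{n}\Bigr),\qquad T''_e\sim\Exp\Bigl(\frac1{nL}\Bigr)
$$
are independent. Put $m=\lceil n^{1-1/r}L^2\rceil$ and $M=rm$. In the shortest-path metric of the weights $T'$, let $B(v)$ consist of the $M$ vertices nearest to $v$, including $v$, and let $R(v)$ be the largest distance from $v$ to a vertex of $B(v)$.

\begin{lemma}\label{lem:radius}
Let $\mu=(1-1/L)(1-M/n)$. For all $v\in V$ and $t\ge0$,
$$
\prob\bigl(R(v)>t\bigr)\le Me^{-\mu t}.
$$
\end{lemma}

\begin{proof}
As in \citep{janson}, let an infection start at $v$ and cross each edge $e$ in time $T'_e$, so that $R(v)$ is the time at which $M$ vertices are infected. When $i<M$ vertices are infected, $i(n-i)$ edges lead to uninfected ones. By memorylessness, the wait for the next infection is independent of the past and exponential with rate $i(n-i)(1-1/L)/n\ge i\mu$.

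So $R(v)$ is stochastically dominated by a sum of independent $\Exp(i\mu)$ variables, $1\le i\le M-1$. This sum has the law of the time at which the last of $M-1$ independent $\Exp(\mu)$ clocks rings, because while $i$ clocks remain, the next rings at rate $i\mu$ (R\'enyi's representation~\citep{renyi}). A union bound over the clocks finishes the proof.
\end{proof}

\begin{lemma}\label{lem:join}
W.h.p., every set $S$ of $r$ vertices satisfies
$$
w(S)\le r+\sum_{v\in S}R(v).
$$
\end{lemma}

\begin{proof}
Condition on $T'$, and fix $S$. Each ball has $rm$ vertices, so we can greedily choose pairwise disjoint sets $A_v\subseteq B(v)$ of size $m$, one for each $v\in S$. Call a vertex $z$ outside these sets a \emph{junction} if, for each $v\in S$, some edge $e$ from $z$ to $A_v$ has $T''_e\le1$. If there is a junction, then these $r$ edges, together with the $T'$-shortest paths from their ends in $A_v$ to $v$, form a connected subgraph containing $S$. Since $T\le T'$ and $T\le T''$, its weight is at most $r+\sum_{v\in S}R(v)$.

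Different pairs $(z,v)$ involve disjoint sets of edges. Hence the $n-M\ge n/2$ candidates $z$ are junctions independently, each with probability
$$
\bigl(1-e^{-m/(nL)}\bigr)^r\ge\Bigl(\frac{m}{2nL}\Bigr)^r\ge\frac{L^r}{2^rn}.
$$
The probability that there is no junction is therefore at most $\exp(-L^r/2^{r+1})$. This is $o(n^{-r})$ because $r\ge2$, and there are at most $n^r$ sets $S$.
\end{proof}

By Lemma~\ref{lem:radius} and a union bound, with probability at least $1-(k+1)/L$ we have
$$
R(v)\le\frac{\log(ML)}{\mu}\quad\text{for all }v\in F,
\qquad
R(v)\le\frac{L+\log(ML)}{\mu}\quad\text{for all }v\in V.
$$
Here $1/\mu=1+O(1/L)$ and $\log(ML)=(1-1/r)L+3\log L+O(1)$. So Lemma~\ref{lem:join} gives, w.h.p.,
\begin{equation}\label{eq:upper}
W\le r+\frac{r\log(ML)+lL}{\mu}=(r-1+l)L+3r\log L+O(1).
\end{equation}

\subsection{Lower Bound}

A fixed set of $r$ vertices is unlikely to have a tree much lighter than $(r-1)L$, and a vertex with no short edge adds about $L$ to this. We begin with the first assertion.

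\begin{lemma}\label{lem:count}
For a fixed set $S$ of $r$ vertices, and uniformly in $t\ge1$,
$$
\prob\bigl(w(S)\le t\bigr)=O\bigl(n^{1-r}t^{2r}e^t\bigr).
$$
\end{lemma}

\begin{proof}
Consider a tree with $j$ edges that contains $S$ and has all its leaves in $S$. Root it in $S$ and list its $j+1$ vertices in depth-first order. The parent of each non-root vertex is the preceding entry, unless that entry is a leaf, and hence in $S$. So the tree is determined by the positions of the vertices of $S$ in the list, the other $j+1-r$ entries, and the positions of the parents of the at most $r$ entries that directly follow a vertex of $S$. There are therefore at most $(j+1)^{2r}n^{j+1-r}$ such trees.

The weights have density at most $1/n$, and the simplex $\{x\in[0,\infty)^j:\sum x_i\le t\}$ has volume $t^j/j!$. So each of these trees has weight at most $t$ with probability at most $n^{-j}t^j/j!$. Thus
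$$
\prob\bigl(w(S)\le t\bigr)\le n^{1-r}\sum_{j\ge0}(j+1)^{2r}\frac{t^j}{j!}=n^{1-r}e^t\,\E(Z+1)^{2r},
$$
where $Z$ is Poisson with mean $t$. The last expectation is a polynomial in $t$ of degree $2r$.
\end{proof}

Put $b=L-\log L$ and $t=(r-1)L-(3r+1)\log L$, so that Lemma~\ref{lem:count} gives $\prob(w(S)\le t)=O(L^{-r-1})$. Call a vertex \emph{slow} if all its edges have weight greater than $b$. Let $\mathcal E_X$ be the event that every vertex of $X$ is slow. A set $X$ of fixed size $s$ meets $sn-O(1)$ edges, so
\begin{equation}\label{eq:slow}
\prob(\mathcal E_X)=(1+o(1))e^{-sb}=(1+o(1))(L/n)^s.
\end{equation}
Taking $s=1$ and $s=2$, the number $N$ of slow vertices satisfies $\E N\sim L$ and $\E[N(N-1)]\sim L^2$. Hence $\operatorname{Var}N=o(L^2)$, and by Chebyshev's inequality $N\ge r$ w.h.p. In particular, w.h.p.\ there are at least $l$ slow vertices outside $F$.

\begin{lemma}\label{lem:slow}
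W.h.p., every set $X\subseteq V\setminus F$ of $l$ slow vertices satisfies
$$
w(F\cup X)>lb+t.
$$
\end{lemma}

\begin{proof}
Fix a set $X\subseteq V\setminus F$ of size $l$, put $S=F\cup X$, and condition on $\mathcal E_X$. Subtract $b$ from the weight of every edge that meets $X$. By memorylessness, the resulting weights $\widetilde T_e$ are again independent $\Exp(1/n)$ variables. Let $\widetilde w$ denote Steiner weight with respect to $\widetilde T$.

Consider the Steiner tree of $S$ for the original weights. If it has a vertex outside $X$, root it there. The edges from the vertices of $X$ to their parents are then $l$ distinct edges meeting $X$, so $w(S)\ge lb+\widetilde w(S)$. Otherwise, as $r\ge2$, the tree has an edge $e$ with both ends in $X$, and $w(S)\ge\widetilde T_e$. Therefore
$$
\prob\bigl(w(S)\le lb+t\bigm|\mathcal E_X\bigr)
\le\prob\bigl(w(S)\le t\bigr)+\binom l2\frac{lb+t}{n}=O(L^{-r-1}).
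$$
Multiply by \eqref{eq:slow} and sum over the at most $n^l$ choices of $X$. The probability that the conclusion fails is $O(L^{l-r-1})=O(1/L)$.
\end{proof}

Since such a set $X$ exists w.h.p.\ (it is empty if $l=0$), we conclude that w.h.p.
\begin{equation}\label{eq:lower}
W>lb+t=(r-1+l)L-(3r+l+1)\log L.
\end{equation}

\subsection{Theorem 4}

We have $r-1+l=k+2l-1$ and $3r+l+1\le5r$, so \eqref{eq:upper} and \eqref{eq:lower} prove Theorem~\ref{thm:main}. Dividing by $\log n$ gives Theorems~\ref{thm:janson}, \ref{thm:bollobas} and~\ref{thm:dg}. In particular, with no typical vertices and $k\ge2$ worst-case ones, w.h.p.
$$
W_{0,k}=\frac{(2k-1)\log n+O(\log\log n)}{n}.
$$

\end{document}
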